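\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Jump}{\textsc{Jump}}

\begin{document}

\title{Simulating Polygonal and Polyhedral Billiards in Sublinear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

Billiards with flat walls are basic models in ergodic theory and statistical mechanics, and they are normally simulated one collision at a time. We show that this is unnecessary. In every polygon and for almost every initial condition, a deterministic algorithm finds the $n$th collision, together with a compressed list of all the walls hit, in $n^{2/3}(\log n)^{O(1)}$ bit operations. Nothing is assumed about the angles, and the error is rigorously bounded. The same algorithm costs only a polylogarithmic factor times the number of directions that the trajectory takes. For polyhedra in $\R^D$, the exponent $2/3$ becomes $1-1/(3D-3)$. For ensembles of trajectories in a cube, our bounds are optimal up to logarithms among algorithms that return the list of walls as a straight-line program.

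\section{Introduction}

A billiard particle travels along straight lines inside a table and reflects specularly from its walls. Lansel and Porter \cite{LP} built a simulator that obtains each collision from the previous one in floating-point arithmetic. They cautioned that round-off and corners can invalidate its output, and they proposed a partition of phase space that would predict the next wall without a search. Later simulators \cite{Bill2d,Dat,AB} add many capabilities, but they still process every collision.

Shortcuts are known when the trajectory takes finitely many directions, as it does in a polygon whose angles are rational multiples of $\pi$. The motion is then an interval exchange, which Rauzy--Veech--Zorich induction accelerates \cite{Zor}. Using the curve-tracing algorithm of Erickson and Nayyeri \cite{EN}, Eppstein \cite{Epp} traced rays among axis-parallel and diagonal mirrors with integer data in time polynomial in the input length. He asked what can be said for other slopes. For a general polygon, we know of no earlier algorithm with running time $O(n^{1-c})$ for some $c>0$.

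We give one for all polygons and polyhedra. It borrows two ideas. The first is that a trajectory that avoids the corners is accompanied by a wide beam of trajectories that hit the same walls. This is classical; Krueger, Nogueira, and Troubetzkoy \cite{KNT} use it to bound the slow entropy of polygonal and polyhedral billiards. The second is to remember jumps of doubling length, as in Gosper's Hashlife algorithm for cellular automata \cite{Gos}. The new ingredient is to file each jump according to how near a corner it starts, and to end it when the trajectory comes substantially nearer. This keeps the number of stored jumps small without any information about equidistribution or periodic orbits.

\section{Overview of the Algorithm}

A \emph{table} is a bounded polyhedral region in $\R^D$, $D\ge2$, divided into finitely many convex polytopes (\emph{cells}) that meet face to face. A convex table needs one cell, and a polygon can be triangulated. A \emph{step} carries the particle across one cell, and the facet that it reaches is the \emph{letter} of that step. In a convex table, steps are collisions. In general, a free flight crosses each cell at most once, so the number of steps per collision is bounded.

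The sequence of letters is the \emph{itinerary}. The \emph{clearance} of a step is the distance from the line of flight to the $(D-2)$-dimensional faces of the cell. In the plane, these faces are the corners. Probabilities refer to the invariant Liouville measure $\mu$.

A \emph{straight-line program} is an acyclic list of rules $X=YZ$, where $Y$ and $Z$ are letters or previously defined words. Its size is the number of rules. We count bit operations on a random-access machine, to which the table and the initial condition are supplied as binary approximations. Implied constants depend only on the table. The symbol $\Ot$ hides a factor $(b+\log 2n)^{O(1)}$, where $b$ is the requested accuracy. Throughout,
\[
q=D-1 .
\]

\begin{theorem}\label{main}
Fix a table. There is a deterministic algorithm that, given an initial condition $x$ and integers $n,b\ge1$, reads its data to $2b+O(\log 2n)$ bits and does one of the following.
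\begin{enumerate}
\item[(i)] It returns a straight-line program for the first $n$ letters of the true itinerary. From its output, the position and direction at any of the first $n$ steps can be found to within $2^{-b}$ in time $\Ot(1)$.
\item[(ii)] It reports a time $t<n$ at which the true clearance is less than $2^{1-b}$.
\end{enumerate}
Its running time is
\begin{equation}\label{time}
\Ot\Big(\min\big\{\,n,\ \ \Lambda^{2/3}\,n^{1-1/(3q)},\ \ \Lambda^{1-1/q}\,r^{1/q}\,n^{1-1/q}\big\}\Big).
\end{equation}
Here $r$ is the number of distinct directions in the first $n$ steps. The quantity $\Lambda=\Lambda(x)\ge1$ is independent of $n$ and $b$, and $\mu\{\Lambda>\lambda\}=O(1/\lambda)$. Outcome (ii) has probability $O(n2^{-b})$. For almost every $x$, it does not occur when $n$ is large and $b\ge2\log_2n$.
\end{theorem}

In a polygon, the cost is therefore $\Ot(n^{2/3})$, both almost surely and on average. It is also $\Ot(r)$ for \emph{every} initial condition, as $\Lambda$ drops out of the last bound when $q=1$. For rational polygons, this recovers the polylogarithmic speed of renormalization methods. The algorithm does not need to know $r$ or $\Lambda$.

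Several trajectories can share their stored jumps. In the next statement, $\Ot$ also hides powers of $\log K$.

\begin{theorem}\label{ens}
Let $K$ initial conditions each have distribution $\mu$, and put $L=Kn$. All $K$ trajectories can be processed as in Theorem~\ref{main} in expected time $\Ot(K+L^{1-1/(3q)})$. If together they always take at most $r$ directions, the expected time is also $\Ot(K+r^{1/q}L^{1-1/q})$.
\end{theorem}

\begin{theorem}\label{low}
Let the table be a cube, with $D\ge3$. There is a constant $c>0$ such that the following holds for all large $n$ and all $1\le K\le n^2$. For $K$ independent initial conditions with distribution $\mu$, the smallest straight-line program that generates the $K$ itineraries of length $n$ has expected size at least $cKn^{1-1/q}$.
\end{theorem}

A cube has $r\le2^DK$, so Theorem~\ref{low} matches the second bound of Theorem~\ref{ens} for every $K\le n^2$, including $K=1$. At $K=n^2$, it equals $cL^{1-1/(3q)}$ and matches the first bound as well.

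\section{Two Colliding Masses}

We preview the method with an example. Two point masses $m_1,m_2$ move on a segment and collide elastically with each other and with its ends. After their positions are multiplied by $\sqrt{m_1}$ and $\sqrt{m_2}$, the motion is a billiard in a right triangle. For most mass ratios, its acute angles are irrational multiples of $\pi$.

Suppose that the particle passes a corner at distance about $\rho$. Follow it for $m$ steps, but stop early if its clearance falls well below $\rho$. Record the walls hit and the product of their reflections. This record can be reused whenever the particle passes the same corner with a line of flight that agrees to a small fraction of $\rho$ in position and of $\rho/m$ in angle.

Ignoring logarithms, the number of such records that we need has three bounds.
\begin{itemize}
\item It is at most $m/\rho$. The position is pinned near a corner, so essentially only the angle varies.
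\item It is at most $n\rho$, the typical number of passes at distance $\rho$.
\item It is at most $n/m$. Each early stop halves the distance scale, so few early stops can occur in succession.
\end{itemize}
The product of the three bounds is $n^2$, so the smallest is at most $n^{2/3}$. Each record is assembled from a few records for $m/2$. The following sections make this argument precise.

The same change of variables turns $D$ masses on a segment into a billiard in a simplex in $\R^D$. Theorem~\ref{main} thus applies to the hard-point gas with arbitrary masses. For two masses, numerical work \cite{WCP} indicates that $r$ grows very slowly, in which case the bound $\Ot(r)$ is much better than $\Ot(n^{2/3})$.

\section{Description of Tables}

We scale the table to lie in the unit ball. Each facet $F$ of a cell $C$ is either a wall or is shared with a neighboring cell. For a wall, let $g_F$ be the reflection in $F$ and put $C'=C$. Otherwise, let $g_F$ be the identity and let $C'$ be the neighbor. Write $S(C)$ for the union of the $(D-2)$-dimensional faces of $C$.

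A \emph{state} $x=(C,\ell)$ consists of a cell and an oriented line that meets it. We write $\ell=\{p+\lambda v\}$ with $|v|=1$ and $p\perp v$, so $|p|\le1$. If $\pi_v$ is the orthogonal projection onto $v^\perp$, the clearance is
\[
d(x)=\dist(\ell,S(C))=\dist(p,\pi_vS(C))\le2 .
\]
When $d(x)>0$, the line enters $C$ through one facet and leaves through another facet $F$. We then put $Tx=(C',g_F\ell)$. A trajectory ends if its clearance is zero. We write $x_t=T^tx$.

The measure $\mu$ is $dp\,dv$ on each cell, normalized to have total mass one. It is invariant, because $T$ maps the lines leaving $C$ through $F$ isometrically onto the lines entering $C'$ through $F$. The set $\pi_vS(C)$ is a finite union of bounded convex sets of dimension at most $q-1$ in a space of dimension $q$. Hence
\begin{equation}\label{tube}
\mu\{d\le\rho\}=O(\rho).
\end{equation}

\begin{lemma}\label{step}
Let $d=d(x)>0$. The unit normals $\nu$ of the entry and exit facets satisfy $|v\cdot\nu|\ge d/2$. Every other facet of $C$ has distance at least $d$ from $\ell$.
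\end{lemma}

\begin{proof}
Start where $\ell$ crosses a facet, and move inside that facet along the projection of $v$ (in any direction if the projection vanishes). We reach $S(C)$ within distance $2$, at a point within $2|v\cdot\nu|$ of $\ell$. This proves the first claim.

If $\ell$ misses a facet, take a point of the facet nearest to $\ell$. If this point is in the relative interior, then $\ell$ is parallel to the facet, and we can slide the point parallel to $\ell$ until it reaches $S(C)$.
\end{proof}

The next lemma is the beam estimate; compare \cite[Proposition 9]{KNT}.

\begin{lemma}\label{beam}
Let $m\ge1$, $0\le k\le m$, and $0<a\le1/2$. Let $x$ and $x'$ be states in the same cell with $|p-p'|\le a$ and $|v-v'|\le a/m$. Suppose that $d(T^sx)>9a$ for $0\le s<k$. Then $x$ and $x'$ have the same first $k$ letters, and
\[
|d(T^sx')-d(T^sx)|\le9a\qquad(0\le s\le k).
\]
\end{lemma}

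\begin{proof}
Unfold the trajectory of $x$. This places copies $U_0,\dots,U_k$ of its cells along $\ell$, with $U_s$ and $U_{s+1}$ sharing a facet $F_s$, and $d(T^sx)=\dist(\ell,S(U_s))$. All of these copies lie in the ball of radius $2m+1$.

For $0\le\tau\le1$, put $p_\tau=(1-\tau)p+\tau p'$, $v_\tau=(1-\tau)v+\tau v'$, and $\ell_\tau=\{p_\tau+\lambda v_\tau\}$. Then $|p_\tau|\le1$ and $|v_\tau|\ge1/2$. If $|z|\le2m+1$, the point nearest to $z$ on either $\ell$ or $\ell_\tau$ has parameter $|\lambda|\le2(2m+2)\le8m$. Points of $\ell$ and $\ell_\tau$ with such a common parameter are within $a+8a$ of each other. Thus
\begin{equation}\label{lip}
|\dist(z,\ell_\tau)-\dist(z,\ell)|\le9a .
\end{equation}
In particular, no $\ell_\tau$ meets $S(U_s)$ when $s<k$.

Fix $s<k$. If $\ell_\tau$ meets $F_s$, it does so in the relative interior. It also does so transversally, since a line that meets $F_s$ and lies in its hyperplane meets $S(U_s)$. The set of $\tau$ for which $\ell_\tau$ leaves $U_s$ through $F_s$ is therefore both open and closed. It contains $0$, so it contains $1$. Hence $x'$ has the same letters and the same unfolding, and \eqref{lip} gives the last assertion.
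\end{proof}

\section{Description of Stored Data}

Put
\[
J=\lfloor\log_2n\rfloor,\qquad \varepsilon=\frac1{2J+2},\qquad \rho_i=2^{-i},\qquad \eta_i=\frac{\varepsilon\rho_i}{18D}.
\]

A word is stored as a single letter or as a list of pointers to stored words. Its record also holds its length, its number of wall letters, its final cell, and an approximation to the composition of the maps $g_F$ along it. Two records can be concatenated with $O(1)$ arithmetic operations.

The algorithm maintains the time $t$, the current cell $C$, and the approximate isometry of the word traveled so far. Applying this isometry to the initial line gives approximations $\hat p,\hat v$ to the current line. To \emph{advance} by a word is to update these data; advancing by the empty word changes nothing. Section~\ref{prec} shows that, as long as the word traveled is a prefix of the true itinerary, the following hold.
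\begin{enumerate}
\item[(P1)] $|\hat p-p|\le\eta_b$ and $|\hat v-v|\le2^{-J}\eta_b$.
\item[(P2)] We can compute $\hat d$ with $|\hat d-d(x_t)|\le\varepsilon\rho_b$. If $d(x_t)\ge\rho_b/2$, we can identify the exit facet.
\end{enumerate}

For $1\le j\le J$ and $0\le i\le b$, the \emph{key} of the current state is
\[
\big(\,j,\ i,\ C,\ \lfloor\hat p/\eta_i\rfloor,\ \lfloor2^j\hat v/\eta_i\rfloor\,\big),
\]
with integer parts taken in each coordinate. Words are filed under keys in a dictionary, which is an initially empty balanced search tree. Because $\sqrt D+2\le2D$, property (P1) shows that two true states with the same key satisfy
\begin{equation}\label{key}
|p-p'|\le\frac{\varepsilon\rho_i}9,\qquad |v-v'|\le\frac{\varepsilon\rho_i}{9\cdot2^j}.
\end{equation}

\section{Calculation of Iterations}

We use one more global variable, an integer $h$. It expresses our knowledge that the current clearance is at most $3\rho_h$. The procedure $\Jump(j)$ advances the particle and returns the word traveled.

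\begin{enumerate}
\item Set $i=h$. We call $j$ the \emph{level} and $i$ the \emph{index} of this call.
\item If $j=0$, let $u$ be empty when $\hat d<\rho_i$, and let $u$ be the next letter otherwise. Advance by $u$.
\item If $j\ge1$, compute the key.
\begin{enumerate}
\item If the key is in the dictionary (a \emph{hit}), let $u$ be the word filed there and advance by $u$.
\item Otherwise (a \emph{miss}), start with $u$ empty. Call $\Jump(j-1)$ and append its result to $u$. Repeat this until $|u|\ge2^{j-1}$ or $h>i$. File $u$ under the key.
\end{enumerate}
\item If $|u|\ge2^{j-1}$, the call is \emph{long}, and we set $h=0$. Otherwise, it is \emph{short}, and we set $h=i+1$. Return $u$.
\end{enumerate}

The main loop starts with $t=h=0$. While $t<n$ and $h\le b$, it calls $\Jump(\lfloor\log_2(n-t)\rfloor)$.

All children of a miss with index $i$ have index at most $i$, and there are at most $i+2$ of them. Indeed, the first child has index $i$, so the loop ends if that child is short. Otherwise, the later children have indices $0,1,2,\dots$. The loop then ends at the second long child, or at a short child of index $i$, if it has not ended earlier. Induction on $j$ also gives $|u|\le2^j$. Consequently, every call of level $j$ starts at a time $t$ with $t+2^j\le n$.

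\begin{lemma}\label{correct}
Suppose that a call of level $j$ and index $i$ starts at time $t$ and returns a word $u$ of length $k$. Then $u$ consists of the next $k$ letters of the true itinerary, and
\begin{align}
d(x_{t+s})&\ge\big(1-(j+1)\varepsilon\big)\rho_i&&\text{for }0\le s<k,\label{far}\\
d(x_{t+k})&\le\big(1+(j+1)\varepsilon\big)\rho_i&&\text{if the call is short.}\label{near}
\end{align}
For a miss, both estimates hold with $j$ in place of $j+1$.
\end{lemma}

\begin{proof}
We use induction on the calls in their order of completion. Note that $(j+1)\varepsilon\le1/2$. At level $0$, the lemma follows from (P2).

The children of a miss have level $j-1$ and index at most $i$. Their words are correct, and they give \eqref{far} with $j$ in place of $j+1$. If the miss is short, its loop ended because $h>i$. Its last child was therefore short and had index exactly $i$, which gives \eqref{near} with $j$ in place of $j+1$.

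For a hit, consider the earlier miss that filed $u$. The clearances along that miss were at least $(1-j\varepsilon)\rho_i>\varepsilon\rho_i$. By \eqref{key}, Lemma~\ref{beam} applies to the two starting states with $m=2^j$ and $9a=\varepsilon\rho_i$. Thus $u$ is also correct for the present state, and the clearances, including the final one, differ by at most $\varepsilon\rho_i$. The two calls are both long or both short, so the estimates follow.
\end{proof}

\subsection{Corners}

After a short call, \eqref{near} gives $d(x_t)\le\frac32\rho_i=3\rho_{i+1}$ at the new time $t$. When $h=0$, the inequality $d(x_t)\le3\rho_h$ is automatic. Hence
\begin{equation}\label{inv}
d(x_t)\le3\rho_h
\end{equation}
at the start and end of every call.

If the main loop stops with $t<n$, then $h=b+1$ and $d(x_t)\le3\rho_{b+1}<2^{1-b}$. The algorithm reports this time, which is outcome (ii). It never guesses on which side of a corner the particle passes. By \eqref{tube} and the invariance of $\mu$, this outcome has probability $O(n2^{-b})$.

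If the main loop reaches $t=n$, the words that it received form the correct itinerary. Their records give a straight-line program with at most one rule per call.

\section{Precision}\label{prec}

We use fixed-point numbers with $B$ bits after the binary point. An isometry $z\mapsto Az+c$ is stored as a pair $(\hat A,\hat c)$. Let $\delta=O(2^{-B})$ bound the error in each input matrix and vector, and also the rounding error of one composition. We use operator and Euclidean norms. Each $g_F$ has $|c|\le2$, so a product of $k$ of them has $|c|\le2k$.

\begin{lemma}\label{round}
Suppose that $20n\delta\le1$. A product of $k\le n$ of the maps $g_F$, computed with any bracketing, satisfies $\|\hat A-A\|\le4k\delta$ and $|\hat c-c|\le5k^2\delta$.
\end{lemma}

\begin{proof}
Call the two errors $e$ and $f$. Consider the last composition, whose factors have lengths $k_1$ and $k_2$. The exact matrices are orthogonal, so
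\[
1+e\le(1+e_1)(1+e_2)(1+\delta),\qquad f\le f_1+(1+e_1)f_2+2k_2e_1+\delta .
\]
By induction, the first inequality gives $1+e\le(1+\delta)^{2k-1}\le1+4k\delta$. The second then gives
\[
f\le5(k_1^2+k_2^2)\delta+(20k_2\delta+9)k_1k_2\delta\le5k^2\delta .\qedhere
\]
\end{proof}

The current line is given by $v=Av_0$ and $p=\pi_v(Ap_0+c)$. Its coordinates therefore have error $O(n^2\delta)$. We take $B=2b+4\lceil\log_2n\rceil+O(1)$, which gives (P1).

The distance from a line to a face is a convex quadratic program of fixed size in the vertices of that face. We solve it for the rounded data, at cost $\Ot(1)$. As in \eqref{lip}, the error in the distance is $O(n^2\delta)$. This provides $\hat d$. If $d(x_t)\ge\rho_b/2$, Lemma~\ref{step} shows that the entry and exit facets are exactly those whose computed distance is below $\rho_b/4$. It also shows that the computed sign of $v\cdot\nu$ distinguishes them correctly. This proves (P2).

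Finally, suppose that outcome (i) occurs and that a particular step is requested. We descend through the stored lists, using their lengths, to write the preceding part of the itinerary as a concatenation of $\Ot(1)$ stored words. (To find a particular reflection, we use the numbers of wall letters instead.) Composing their isometries gives the line of flight with error $O(n^2\delta)$. By \eqref{far} and Lemma~\ref{step}, this line meets its exit facet with $|v\cdot\nu|\ge\rho_b/4$. The point of intersection thus has error $O(2^bn^2\delta)\le2^{-b}$.

\section{Running Time}

Each call costs $\Ot(1)$ apart from its children. A long call made by the main loop reduces $n-t$ by more than a quarter, and at most $b+1$ short calls occur in succession. The main loop therefore makes $\Ot(1)$ calls. Every other call is one of the at most $b+2$ children of a miss. Let $M_{j,i}$ count the misses of level $j$ and index $i$. There are $\Ot(1)$ pairs $(j,i)$, so it suffices to bound each $M_{j,i}$.

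Let $N_n(\rho)$ be the number of times $0\le t<n$ with $d(x_t)\le\rho$.

\begin{lemma}\label{count}
With $m=2^j$ and $\rho=\rho_i$, we have
\begin{align}
M_{j,i}&\le N_n(3\rho),\label{A}\\
M_{j,i}&\le5n/m,\label{B}\\
M_{j,i}&=\Ot\big(\rho^{1-q}\min\{r,(m/\rho)^q\}\big).\label{C}
\end{align}
\end{lemma}

\begin{proof}
Calls of the same level are never nested, so distinct misses of level $j$ have distinct keys. The approximate state changes only when $t$ changes. Distinct misses with level $j$ and index $i$ therefore start at distinct times, and \eqref{inv} gives \eqref{A}.

For \eqref{B}, observe $h$ only at moments when no call of level $j$ is in progress. The levels used by the main loop never increase. Thus, until the last call of level $j$, every call of lower level lies inside a call of level $j$ and is not observed. A short call of level $j$ raises $h$ by one, and so does a short hit at a higher level. The return of a short miss at a higher level leaves $h$ unchanged. Hence $h$ can decrease only when a long call of level at least $j$ returns.

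It follows that such a return occurs between the starts of any two calls with level $j$ and index $i$. Calls of a fixed level $j'$ cover disjoint time intervals, so at most $n/2^{j'-1}$ of them are long. Therefore
\[
M_{j,i}\le1+\sum_{j'\ge j}\frac n{2^{j'-1}}\le1+\frac{4n}m\le\frac{5n}m .
\]

For \eqref{C}, we count keys. By (P1), each true direction produces $O(1)$ values of $\lfloor m\hat v/\eta_i\rfloor$. All directions together produce $O((m/\eta_i)^q)$ values, as they lie on the unit sphere.

Fix one of these values, a true direction $v_*$ that produces it, and a cell $C$. Any other direction $v$ that produces the value satisfies $|v-v_*|\le\rho$. By \eqref{inv}, the point $p$ is within $3\rho$ of $\pi_vS(C)$, so $\hat p$ is within $6\rho$ of $\pi_{v_*}S(C)$. The latter set is covered by $O(\rho^{1-q})$ balls of radius $\rho$. This leaves $O(\rho^{1-q}\varepsilon^{-D})$ values of $\lfloor\hat p/\eta_i\rfloor$. As $1/\varepsilon=O(\log2n)$, we obtain \eqref{C}.
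\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have already verified the outputs and their accuracy. Define
\[
\Lambda(x)=\max\Big\{1,\ \sup_{n\ge1,\ i\ge0}\frac{N_n(3\rho_i)}{(i+1)^2\,n\rho_i}\Big\}.
\]
The maximal ergodic inequality \cite{Pet} states that a nonnegative integrable function $f$ satisfies
\[
\mu\Big\{\sup_n\frac1n\sum_{t<n}f\circ T^t>s\Big\}\le\frac1s\int f\,d\mu .
\]
It requires invariance of $\mu$ but not ergodicity. Applying it to the indicators of the sets $\{d\le3\rho_i\}$ and using \eqref{tube}, we find for $\lambda\ge1$ that
\[
\mu\{\Lambda>\lambda\}\le\sum_{i\ge0}\frac{O(\rho_i)}{\lambda(i+1)^2\rho_i}=O(1/\lambda).
\]
Outcome (ii) requires $N_n(3\rho_{b+1})\ge1$, and hence $\Lambda(b+2)^2n2^{-b-1}\ge1$. This is impossible when $\Lambda$ is finite, $b\ge2\log_2n$, and $n$ is large.

The first bound in \eqref{time} follows from \eqref{B}. For the others, \eqref{A} gives $M_{j,i}=\Ot(\Lambda n\rho)$. Multiplying suitable powers of the three estimates yields
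\[
M_{j,i}^{3q}=\Ot\Big((\Lambda n\rho)^{2q-1}\,(n/m)^q\,m^q\rho^{1-2q}\Big)=\Ot\big(\Lambda^{2q-1}n^{3q-1}\big).
\]
As $(2q-1)/(3q)<2/3$, this is the second bound. Similarly,
\[
M_{j,i}^{q}=\Ot\Big((\Lambda n\rho)^{q-1}\,r\rho^{1-q}\Big)=\Ot\big(\Lambda^{q-1}\,r\,n^{q-1}\big),
\]
which is the third. When $q=1$, this last estimate uses only \eqref{C}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ens}]
Run the trajectories in succession with one dictionary. Lemma~\ref{correct} remains valid, because Lemma~\ref{beam} compares any two states. The main loops make $\Ot(K)$ calls. Estimate \eqref{C} is unchanged, while \eqref{A} and \eqref{B} are summed over the trajectories. By \eqref{tube}, the expectation of $M_{j,i}$ is $O(L\rho)$, and it is at most $5L/m$. The two products in the preceding proof now bound this expectation, with $L$ in place of $n$ and with $\Lambda=1$.
\end{proof}

\section{Cubic Billiards}

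The numbers of words that occur in cubic billiards were studied by Baryshnikov \cite{Bar} for a fixed direction and by Bedaride and Hubert \cite{BH} for all directions. We need to know that many different words already occur in finite random trajectories.

We use the following observation from \cite{Char}. The words generated by a straight-line program of size $g$ contain at most $(k-1)g$ distinct subwords of length $k\ge2$. Indeed, each such subword straddles the junction of some rule $X=YZ$, and there are at most $k-1$ ways to straddle a junction.

\begin{proof}[Proof of Theorem~\ref{low}]
Rescale the cube to $[0,1]^D$, unfold the trajectories, and label each wall only by its normal axis $1,\dots,D$. Merging labels cannot increase the number of distinct subwords.

Call a trajectory \emph{admissible} if $v_D>0$ and $\alpha=(v_1,\dots,v_q)/v_D$ lies in $[1/2,1]^q$. This event has probability $c_0>0$, and $\alpha$ has a bounded density on it. Let $\kappa$ be a large constant, to be chosen below, and put $m=\lceil\kappa^2n^{1/q}\rceil$.

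In an admissible itinerary, any $D$ consecutive letters include the letter $D$. Let $W_s$ be the subword of length $3Dm+1$ that starts at the $s$th letter $D$. Since $q\ge2$, for large $n$ at least $n/(2D)$ of these subwords lie within the first $n$ letters. We consider only those.

At the start of $W_s$, the first $q$ unfolded coordinates have fractional parts $y=\{\beta+s\alpha\}$, where $\beta$ depends only on the trajectory. By counting the letters $k$ that occur before each of the next $3m$ letters $D$, we see that $W_s$ determines
\begin{equation}\label{floors}
\lfloor y_k+l\alpha_k\rfloor\qquad(1\le k\le q,\ \ 0\le l\le3m).
\end{equation}

Call $\alpha$ \emph{good} if, for each $k$, the points $l\alpha_k\bmod1$ with $0\le l\le m$ meet every open arc of length $\kappa/m$. Dirichlet's theorem gives a reduced fraction $P/R$ with $R\le m$ and $|\alpha_k-P/R|\le1/(Rm)$. The gaps between these points are then at most $1/R+2/m\le3/R$. Thus $\alpha$ is good unless $R\le3m/\kappa$ for some $k$. Summing the lengths $2/(Rm)$ over the possible fractions shows that this exception has probability $O(1/\kappa)$.

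Suppose that a subword with data $(y,\alpha)$, where $\alpha$ is good, equals a subword with data $(y',\alpha')$. Fix $k$ and put
\[
f(l)=y'_k-y_k+l(\alpha'_k-\alpha_k).
\]
Each of the ranges $[0,m]$ and $[2m,3m]$ contains an integer $l$ with $\{y_k+l\alpha_k\}<\kappa/m$. Equality of the numbers \eqref{floors} forces $f(l)>-\kappa/m$ there. Each range also contains an integer with $\{y_k+l\alpha_k\}>1-\kappa/m$, where $f(l)<\kappa/m$. By continuity, $|f|<\kappa/m$ at some real point of each range. As $f$ is affine, it follows that
\begin{equation}\label{close}
|\alpha'_k-\alpha_k|\le2\kappa/m^2,\qquad |y'_k-y_k|\le3\kappa/m\qquad(1\le k\le q).
\end{equation}

Fix one of the $K$ trajectories. If it is good and $W_s=W_{s'}$ for some $s\ne s'$, then \eqref{close} puts every $(s-s')\alpha_k$ within $3\kappa/m$ of an integer. Summing over the possible differences, this has probability
\[
O\big(n(\kappa/m)^q\big)=O(\kappa^{-q}).
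\]
If it is good and one of its subwords $W_s$ equals such a subword of another admissible trajectory, the first inequality in \eqref{close} holds for their directions. By independence, this has probability
\[
O\big(K(\kappa/m^2)^q\big)=O(\kappa^{-3q}),
\]
because $K\le n^2$.

Choose $\kappa$ so that the three exceptional probabilities total at most $c_0/2$. With probability at least $c_0/2$, the trajectory then contributes $n/(2D)$ distinct subwords that no other trajectory contributes. The expected number of distinct subwords of length $3Dm+1$ is at least $c_0Kn/(4D)$. Dividing by $3Dm$ proves the theorem.
\end{proof}

\section{Known Limitations}

The algorithm requires flat walls, so it does not address the root-finding failures that Lansel and Porter reported for general curves. For chaotic tables, a standard argument rules out any analogue of Theorem~\ref{main}. Suppose that the sequence of boundary pieces is ergodic with entropy $H>0$. By the Shannon--McMillan--Breiman theorem \cite{Pet}, the first $n$ letters almost surely form a word of probability at most $e^{-Hn/2}$ for all large $n$. Only $e^{O(g\log g)}$ words have straight-line programs of size at most $g$. By the Borel--Cantelli lemma, the size needed is almost surely at least a constant times $n/\log n$ for all large $n$.

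Theorem~\ref{low} concerns the compressed itinerary. It says nothing about finding only the final position, which is easy in a cube. We have not proved that the exponent $2/3$ is optimal for a single trajectory in a polygon. It would be optimal for straight-line programs if a typical itinerary of length $n$ contained $n^{1-o(1)}$ distinct subwords of length $\lceil n^{1/3}\rceil$.

The memory used can be comparable to the running time. We have not optimized the logarithmic factors or implemented the algorithm, so we make no claim about the value of $n$ at which it overtakes direct simulation.

\section{Conclusions}

Almost every trajectory in any polygonal or polyhedral table can be simulated while skipping all but a vanishing fraction of its collisions. The result carries a guaranteed error bound, and a trajectory that passes too near a corner for the working precision is detected. In the plane, the cost of $n$ collisions falls from order $n$ to $n^{2/3}$, up to logarithms, whether or not the angles are rational.

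\end{document}
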